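\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,paralist,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{rrule}[theorem]{Reduction Rule}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tsp}{tsp}
\DeclareMathOperator{\mst}{mst}
\DeclareMathOperator{\poly}{poly}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal C}

\title{On reoptimizing the metric Traveling Salesman Problem:\\
An efficient approximation scheme}
\author{Claude}
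\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Given an optimal tour for an instance of the metric Traveling Salesman Problem
(TSP), reoptimization asks for a short tour in a slightly modified instance.
This is NP-hard, and the best known approximation factor after inserting one city
or changing one distance has been $4/3$. We show that the problem has a
deterministic efficient polynomial-time approximation scheme. More generally,
after $k$ cities have been inserted, deleted, or moved, we find a
$(1+\eps)$-approximate tour in $f(k,\eps)\cdot\poly(|I|)$ time. The same holds
after arbitrary changes to $k$ edges of an underlying road network, which may
affect almost all distances. If the given tour exceeds the old optimum by~$\xi$,
then our guarantee worsens by only~$\xi$. The algorithm reduces the new instance
to a set of mutually distant cities. The old tour is nearly optimal on what was
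removed, and the TSP on what remains has an approximation scheme. We also obtain
a reduction from Path TSP to TSP that loses $\eps$ in the approximation factor
and runs in $f(\eps)\cdot\poly(|I|)$ time.
\end{abstract}

\section{Introduction}

We study how much a solution to one instance of the Traveling Salesman Problem
(TSP) reveals about a neighboring instance. This question is known as
reoptimization \cite{ABS03,ABE11,BHK18}. A \emph{tour} of a graph is a closed
walk that visits all of its vertices.

\begin{problem}[TSP Reoptimization]\leavevmode
\begin{compactdesc}
\item[Instance:] Two connected undirected graphs $G_0$ and $G_1$ with positive
edge weights, and a tour $T_0$ of~$G_0$.
\item[Task:] Find a tour of $G_1$ of minimum weight.
\end{compactdesc}
\end{problem}

\noindent
We write $\OPT_i$ for the minimum weight of a tour of $G_i$, $\omega(T_0)$ for
the weight of $T_0$, and $\xi:=\omega(T_0)-\OPT_0$ for the \emph{error} of the
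given tour. The classical setting is $\xi=0$. A graph is \emph{metric} if it is
complete and its weights obey the triangle inequality. In a metric graph, any
tour can be shortcut to a Hamiltonian cycle. We allow two kinds of modification.

\begin{definition}\label{def:close}
The graphs $G_0$ and $G_1$ are \emph{$k$-close} if one of the following holds.
\begin{compactitem}
\item[(V)] Both are metric, and deleting a given set $K$ of at most $k$ vertices
from both leaves the same weighted graph.
\item[(E)] Each has at most $k$ edges that do not occur with the same weight in
the other.
\end{compactitem}
\end{definition}

\noindent
Case (V) with $k=1$ contains the three modifications usually studied: inserting a
city, deleting a city, and changing one distance. Case (E) models closing,
opening, or slowing down $k$ roads.

Such situations arise when much effort has gone into a route and then a customer
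cancels or a bridge closes. Starting afresh gives a factor only slightly below
$3/2$ \cite{Chr76,Ser78,KKO21}, and no factor below $123/122$ is possible unless
P${}={}$NP \cite{KLS15}. With an optimal old tour, the factor $4/3$ is achievable
for one inserted city \cite{AEMP09} and for one changed distance \cite{BH09}. To
our knowledge, these factors have not been improved, and it has remained open
whether any of the three modifications admits a polynomial-time approximation
scheme (PTAS). We show that all of them do.

\subsection{Our contributions and outline of this paper}

Section~\ref{sec:prelim} fixes notation and states the results that we use from
the literature. Section~\ref{sec:struct} shows how to split a tour along a
partition of the vertices. In Section~\ref{sec:hard}, simple reductions delimit
what one can hope for.

\begin{theorem}\label{thm:hard}
Unless P${}={}$NP, TSP Reoptimization has
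\begin{compactenum}[(i)]
\item no fully polynomial-time approximation scheme for $\xi=0$ and one vertex
inserted into a metric graph, the result being metric,
\item no PTAS for $\xi=0$ and one vertex of unbounded degree inserted into or
deleted from an arbitrary graph, and
\item no constant $c<1$ such that, for every $\eps>0$, weight
$(1+\eps)\OPT_1+c\xi$ can be achieved in polynomial time, even if $G_0=G_1$.
\end{compactenum}
\end{theorem}

\noindent
In Section~\ref{sec:scheme}, we prove our main result, which meets these limits.
Here, $|I|$ is the encoding length of the input.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $\eps\in(0,1/2]$ and an instance
$I$ of TSP Reoptimization with $k$-close graphs, $k\ge1$, returns a tour of
$G_1$ of weight at most
\[
(1+\eps)\OPT_1+\xi
\]
in $2^{(k2^{1/\eps})^{O(\log(1/\eps))}}\cdot\poly(|I|)$ time. The degree of the
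polynomial depends on neither $k$ nor~$\eps$.
\end{theorem}

\noindent
The proof also applies to Path TSP, which asks for a shortest walk between two
given vertices $s\ne t$ of a metric graph that visits all vertices.

\begin{corollary}\label{cor:path}
For some computable function $f$, one can find in $f(\eps)\cdot\poly(|I|)$ time
\begin{compactenum}[(i)]
\item a $(1+\eps)$-approximate solution to Path TSP for any $s$ and $t$, given
one optimal tour of the graph, and
\item an $(\alpha+\eps)$-approximate solution to Path TSP on $n$ vertices, given
at most $2n$ calls to an $\alpha$-approximation algorithm for metric TSP.
\end{compactenum}
\end{corollary}

\paragraph{Discussion of our results.}
By Theorem~\ref{thm:hard}, the running time in Theorem~\ref{thm:main} cannot be
made polynomial in $1/\eps$, cases (V) and (E) cannot be merged into arbitrary
vertex modifications, and the coefficient of $\xi$ cannot be lowered. A
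superpolynomial dependence on $k$ is needed as well, since any metric TSP instance
arises from a single vertex by insertions. Note that the loss $\eps\OPT_1$ refers
to the new optimum, which can be far smaller than the old one.

Our starting point is a data reduction rule of van Bevern, Fluschnik, and
Tsidulko \cite{BFT20} for the Rural Postman Problem. In each component of
required edges, they retain an inclusion-maximal set of vertices at mutual
distance more than~$\gamma$. The weight of the component bounds the size of this
set, and each of the few edges that link components can be moved to a retained
vertex at a cost of $O(\gamma)$. We use this idea with a distance threshold that
varies from vertex to vertex. The retained set may then be large, but it has few
well-separated points inside any ball, which suffices for an approximation
scheme. Every other vertex lies in a cluster around a retained vertex. We arrange
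that moving the edges between clusters to retained vertices is cheap for the old
and the new tour simultaneously. The cost of touring a cluster then hardly
depends on the rest of the instance, so the old tour has already solved this
subproblem for us.

\subsection{Related work}

\paragraph{Reoptimization.}
Archetti, Bertazzi, and Speranza \cite{ABS03} proved NP-hardness and a factor of
$3/2$ for inserting or deleting a city. Ausiello et al.\ \cite{AEMP09} obtained
$4/3$ for insertion. For one changed distance, B\"ockenhauer et al.\ \cite{BFH07}
obtained $7/5$, which Berg and Hempel \cite{BH09} improved to $4/3$. Closest in
spirit to our result are the approximation schemes of Bil\`o \cite{Bil18} for
reoptimizing Steiner trees. Goyal and M\"omke \cite{GM20} studied Steiner tree
reoptimization from approximate solutions.

\paragraph{Reductions to TSP.}
Traub, Vygen, and Zenklusen \cite{TVZ22} reduced Path TSP and generalizations with
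few terminals to TSP, losing $\eps$ in the approximation factor. Li \cite{Li26}
recently gave such a reduction that also covers asymmetric distances and several
paths. These reductions require an algorithm that solves auxiliary TSP instances,
whereas reoptimization supplies just one tour. In \cite{TVZ22}, the degree of the
polynomial running time depends on $\eps$. Corollary~\ref{cor:path}(ii) removes
this dependence.

\paragraph{Doubling metrics.}
Bartal, Gottlieb, and Krauthgamer \cite{BGK16} gave a PTAS for TSP in metrics of
bounded doubling dimension, which Gottlieb \cite{Got15} accelerated using light
spanners. The idea of splitting off dense regions comes from \cite{BGK16}, where
the doubling dimension makes the split cheap. Our input metric is arbitrary, and
bounded dimension only emerges after the dense regions have been removed.

\paragraph{Other techniques that we use.}
Our vertex-dependent radii and their greedy selection follow the Vitali covering
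lemma and Mettu and Plaxton \cite{MP03}. We grow moats as Goemans and Williamson
do \cite{GW95}, but at speeds proportional to cluster sizes, as in the ball
construction of Jerrard \cite{Jer99} and Sandier \cite{San98}. Bateni,
Hajiaghayi, and Marx \cite{BHM11} also use moats to separate an instance into
independent parts. Contracting a light spanner to small treewidth is the approach
of Klein \cite{Kle08}, and we choose separating balls as Har-Peled and Mendel
do \cite{HM06}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and metrics}

\paragraph{Tours.}
Weights are rational, and $\omega(F)$ is the weight of a multiset $F$ of edges.
By Euler's theorem, we identify a tour with a connected spanning multigraph in
which all degrees are even. The following two facts are folklore.

\begin{observation}\label{obs:parity}
Let $O$ be a set of vertices of a tree with $|O|$ even. One can take each edge of
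the tree once or twice so that exactly the vertices of $O$ have odd degree.
\end{observation}

\begin{proof}
Take an edge once if it splits $O$ into two odd parts, and twice otherwise.
\end{proof}

\begin{observation}\label{obs:path}
Consider a path with four edges of weight $\ell$ whose three inner vertices have
degree two in the graph, and a closed walk that visits these three and some other
vertex. Either the walk uses each of the four edges an odd number of times, or it
uses each an even number of times and spends at least $6\ell$ on them. In both
cases, it spends at least $4\ell$ on them.
\end{observation}

\begin{proof}
The four multiplicities have equal parity because degrees are even. If two of
them were zero, an inner vertex would be cut off.
\end{proof}

\paragraph{Metrics.}
For a metric $d$, let $B(v,r)$ be the closed ball of radius $r$ around $v$. For a
point set $Y$, let $\diam(Y)$ be its diameter, and let $\mst_d(Y)$ and
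$\tsp_d(Y)$ be the minimum lengths of a spanning tree and of a tour of~$Y$. Any
closed walk that visits $Y$ can be shortcut to a tour of $Y$, and
$\mst_d(Y)\le\tsp_d(Y)\le2\mst_d(Y)$. Shortest-path metrics of disconnected
graphs take the value~$\infty$. A metric has \emph{doubling dimension} at most
$\delta$ if each ball can be covered by $2^\delta$ balls of half its radius.

\begin{definition}
A metric space $(X,d)$ is \emph{$q$-sparse} if $\tsp_d(Y)\le q\cdot\diam(Y)$ for
every nonempty $Y\subseteq X$ of finite diameter.
\end{definition}

\subsection{Spanners and treewidth}

\begin{proposition}[Borradaile, Le, and Wulff-Nilsen \cite{BLW19}]\label{prop:spanner}
Let $(X,d)$ be a finite metric space of doubling dimension at most $\delta\ge1$,
and let $\eta\in(0,1/2]$. The greedy spanner algorithm computes in polynomial time
a graph $S$ on $X$, with edges weighted by $d$, such that distances in $S$ are at
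most $(1+\eta)d$ and $\omega(S)\le\eta^{-O(\delta)}\mst_d(X)$.
\end{proposition}

\begin{proposition}\label{prop:tw}\leavevmode
\begin{compactenum}[(i)]
\item Suppose that, for every vertex set $W$ of a graph, one can delete at most
$p$ vertices so that each remaining component contains at most $|W|/2$ vertices
of~$W$. Then the graph has treewidth at most $3p$ \cite[Section~11.2]{FG06}.
\item A minimum-weight tour of a connected graph of treewidth $p$ can be found in
$2^{p^{O(1)}}\cdot\poly(|I|)$ time \cite{Bod96,SS22}.
\end{compactenum}
\end{proposition}

\section{Solution structure}\label{sec:struct}

Throughout this section, $G_0$ and $G_1$ are $k$-close. In
Section~\ref{sec:common}, we show that, up to $O(k)$ edges, both the old and the
new tour are light and lie in a common subgraph. In Section~\ref{sec:split}, we
bound the cost of splitting a tour.

\subsection{The common graph}\label{sec:common}

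\begin{definition}
We denote by
\begin{compactitem}
\item $V_i$ and $d_i$ the vertex set and the shortest-path metric of $G_i$,
\item $H$ the \emph{common graph}: in case (V), it is $G_0-K$; in case (E), it
consists of $V_0\cap V_1$ and the edges that have the same weight in both graphs,
\item $U$ and $d$ the vertex set and the shortest-path metric of $H$, and by
\item $Z$ a minimum-weight spanning forest of $H$ with at most $2k+1$ components.
\end{compactitem}
\end{definition}

\noindent
On $U$, we have $d_i\le d$. Unless stated otherwise, balls and diameters refer
to~$d$. If $U$ is empty, then $G_1$ has at most $k+1$ vertices and can be solved
exactly, so we assume $U\neq\emptyset$.

\begin{lemma}\label{lem:common}
The following hold for $i\in\{0,1\}$.
\begin{compactenum}[(i)]
\item $|V_i\setminus U|\le k$.
\item Any tour of $G_i$ can be turned in polynomial time into one of no greater
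weight that has at most $2k$ edges outside $H$, counted with multiplicity.
\item If $Y\subseteq U$ has diameter at most $R$ with respect to $d_1$, then $Y$
can be partitioned into at most $2k+1$ sets of diameter at most $2R$ with respect
to~$d$.
\item The forest $Z$ exists, can be found in polynomial time, and satisfies
$\omega(Z)\le\OPT_1$.
\end{compactenum}
\end{lemma}

\begin{proof}
In case (V), (i) is immediate, (ii) follows by shortcutting to a Hamiltonian
cycle, and (iii) holds because $d_1=d$ on~$U$.

Consider case (E). For (i), root a spanning tree of $G_i$ in $U$. Each vertex
outside $U$ has its own parent edge, which is not in~$H$. For (ii), repeatedly
delete two copies of any edge that is used at least three times. For (iii), fix
$y\in Y$. For each $v\in Y$, take a shortest $y$-$v$ path in $G_1$ and its maximal
final subpath in~$H$. This subpath has length at most $R$ and starts at $y$ or at
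an end of one of the at most $k$ edges of $G_1$ outside~$H$. Group the vertices
$v$ by this starting point.

(iv) Apply (ii) to an optimal tour of $G_1$ and delete its edges outside~$H$. This
leaves at most $2k+1$ components on $U$, so $Z$ exists and
$\omega(Z)\le\OPT_1$. Kruskal's algorithm, stopped early, finds~$Z$.
\end{proof}

\noindent
From now on, $T_0$ has been modified according to Lemma~\ref{lem:common}(ii), so
that $\omega(T_0)\le\OPT_0+\xi$. We also fix an optimal tour $T_1$ of $G_1$ with
at most $2k$ edges outside~$H$. The old tour may be much heavier than $T_1$, but
only because of a few edges.

\begin{lemma}\label{lem:few}
One can remove at most $8k$ edges from $T_0$ so that the remaining edges lie in
$H$ and weigh at most $2\OPT_1+\xi$.
\end{lemma}

\begin{proof}
Contract each component of $Z$ in $T_0$. This gives a connected multigraph with
even degrees and at most $3k+1$ vertices. Let $A$ be a spanning tree of it. From
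the edges outside $A$, delete cycles (including loops and pairs of parallel edges)
until a forest $A'$ remains. Then $A\cup A'$ has at most $6k$ edges and is
connected and even in the contracted graph.

After undoing the contraction, each component of $Z$ contains an even number of
vertices of odd degree in $A\cup A'$. By Observation~\ref{obs:parity}, adding each
edge of $Z$ once or twice yields a tour of~$G_0$. Thus,
$\OPT_0\le\omega(A\cup A')+2\omega(Z)$, and the edges of $T_0$ outside $A\cup A'$
weigh at most $2\omega(Z)+\xi\le2\OPT_1+\xi$. Remove $A\cup A'$ and the at most
$2k$ edges outside~$H$.
\end{proof}

\subsection{Splitting a tour}\label{sec:split}

\begin{definition}
A \emph{clustering} is a partition $\C$ of $U$ into \emph{clusters} of finite
diameter, together with one \emph{representative} in each cluster. Let $X_i$
consist of the representatives and $V_i\setminus U$. An edge of a tour $T$ of
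$G_i$ is \emph{inner} if it lies in $H$ and has both ends in the same cluster.
Otherwise, it is \emph{outer}. Let $\deg_T(C)$ be the number of ends of outer
edges of $T$ in $C$, counted with multiplicity. The \emph{boundary cost} of $T$ is
\[
\beta(T):=\sum_{C\in\C}\diam(C)\cdot\deg_T(C).
\]
\end{definition}

\begin{lemma}\label{lem:split}
Let $\C$ be a clustering and $i\in\{0,1\}$.
\begin{compactenum}[(i)]
\item A tour of $(X_i,d_i)$ and tours of $(C,d)$ for all $C\in\C$ can be combined
in polynomial time into a tour of $G_i$ whose weight is at most their total
length. In particular,
\begin{equation}\label{eq:upper}
\OPT_i\le\tsp_{d_i}(X_i)+\sum_{C\in\C}\tsp_d(C).
\end{equation}
\item From any tour $T$ of $G_i$, one can compute in polynomial time tours $Q_C$
of $(C,d)$ whose lengths $d(Q_C)$ satisfy
\begin{equation}\label{eq:lower}
\tsp_{d_i}(X_i)+\sum_{C\in\C}d(Q_C)\le\omega(T)+2\beta(T).
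\end{equation}
\end{compactenum}
\end{lemma}

\begin{proof}
(i) Insert the tour of each cluster at its representative, and replace all steps
by shortest paths in~$G_i$.

(ii) For a cluster $C$, take the inner edges of $T$ in $C$. For each end of an
outer edge in $C$, add an edge from this end to the representative of~$C$. All
vertices other than the representative have the same degree as in $T$. Hence, all
degrees are even. The resulting multigraph on $C$ is connected: a component of
inner edges either contains an end of an outer edge, and is thus joined to the
representative, or is all of $T$. Shortcut it to a tour $Q_C$. The total length of
these tours is at most the weight of the inner edges plus $\beta(T)$.

Next, follow $T$ and replace each vertex of $U$ by its representative. This gives
a closed walk through $X_i$, in which the inner edges have length zero. Since
$d_i\le d$, its length is at most the weight of the outer edges plus $\beta(T)$.
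Adding the two bounds gives \eqref{eq:lower}.
\end{proof}

\section{Hardness of reoptimization}\label{sec:hard}

We reduce from TSP in complete graphs with weights one and two, which is NP-hard
and has no PTAS unless P${}={}$NP \cite{PY93}. Let $J$ be such a graph on the
vertices $v_1,\dots,v_n$, where $n\ge3$. Its optimum $\OPT(J)$ lies between $n$
and~$2n$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
(i) Insert the vertices of $J$ one at a time and reoptimize with
$\eps=1/(2n+1)$. The error in each step is less than one, so each step returns an
optimal tour. This solves $J$ in polynomial time.

(ii) For deletion, let $G_1=J$, and let $G_0$ have an additional vertex joined to
each $v_j$ by an edge of weight $1/4$. Charge each such edge to its end in $J$,
and half of every other edge to each of its ends. Any tour charges at least $1/2$
to each $v_j$. Hence, the doubled star is an optimal tour of $G_0$, and a PTAS for
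reoptimization would give one for~$J$.

For insertion, obtain $G_0$ from $J$ by joining each $v_j$ to $v_{j+1}$, with
indices modulo $n$, by a new path with four edges of weight two. By
Observation~\ref{obs:path}, the cycle formed by these paths is an optimal tour.
Obtain $G_1$ by adding a vertex that is joined to $v_1$ and to the $3n$ inner path
vertices by edges of weight $1/(6n+2)$. A path between two vertices of $J$ that
leaves $J$ uses an edge of weight two. Thus, distances in $J$ are unchanged, and
each tour of $G_1$ can be shortcut to one of~$J$. Since $\OPT_1\le\OPT(J)+1$, we
again obtain a PTAS for~$J$.

(iii) We may assume $c\ge0$. Start with a $2$-approximate tour of $J$ and feed
each output back as the old tour. After $j$ rounds, the error is at most
$(c^j+\eps/(1-c))\OPT(J)$. This yields a PTAS for~$J$.
\end{proof}

\section{The approximation scheme}\label{sec:scheme}

By Lemma~\ref{lem:split}, we need a clustering in which both $T_0$ and $T_1$ have
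small boundary cost and in which $X_1$ is easy to tour. Section~\ref{sec:net}
selects a sparse set of candidate representatives. Section~\ref{sec:moats} makes
the boundary cost small. Section~\ref{sec:sparse} solves the TSP in sparse
metrics. We combine these steps in Section~\ref{sec:proof} and turn to paths in
Section~\ref{sec:path}.

\subsection{Retaining mutually distant vertices}\label{sec:net}

For $v\in U$, let $\mu(v)$ be the total weight of the edges of $Z$ at $v$, and let
$\mu(Y):=\sum_{v\in Y}\mu(v)$. Then $\mu(U)=2\omega(Z)\le2\OPT_1$. The parameter
$\theta$ of the following rule trades the diameters of the clusters against the
sparsity of the retained set.

\begin{rrule}\label{rule:net}
Let $\theta>0$. For each $v\in U$, let $r(v)$ be the largest $r\ge0$ with
$\theta\mu(B(v,r))\ge r$. Start with $N:=\emptyset$ and scan the vertices in order
of nonincreasing $r(v)$. If $d(v,c)\le2r(c)$ for some $c\in N$, then add $v$ to
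the set $A_c$ of one such~$c$. Otherwise, add $v$ to $N$ and let $A_v:=\{v\}$.
\end{rrule}

\noindent
The function $r\mapsto\theta\mu(B(v,r))$ is bounded, nondecreasing, and takes at
most $|U|$ values. Its largest fixed point is $r(v)$, so the rule runs in
polynomial time.

\begin{lemma}\label{lem:net}
The sets $A_c$ with $c\in N$ partition $U$. Moreover,
\begin{compactenum}[(i)]
\item $\diam(A_c)\le4r(c)$ for each $c\in N$, and
$\sum_{c\in N}r(c)\le2\theta\OPT_1$,
\item $(N,d)$ is $q$-sparse for $q:=8/\theta+4k+2$, and
\item $(N\cup(V_1\setminus U),d_1)$ is $q_1$-sparse for $q_1:=(4k+2)q+3k+1$.
\end{compactenum}
\end{lemma}

\begin{proof}
(i) The diameter bound holds by construction. By the scanning order, distinct
$c,c'\in N$ satisfy
\begin{equation}\label{eq:far}
d(c,c')>2\max\{r(c),r(c')\}.
\end{equation}
Thus, the balls $B(c,r(c))$ are disjoint, and
$\sum_c r(c)\le\theta\sum_c\mu(B(c,r(c)))\le\theta\mu(U)$.

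(ii) Let $Y\subseteq N$ have at least two points and finite diameter $R$, and fix
$c\in Y$. By \eqref{eq:far}, we have $2R>r(c)$. The maximality of $r(c)$ gives
$\mu(B(c,2R))<2R/\theta$. Hence, the set $Z'$ of edges of $Z$ with an end in
$B(c,2R)$ weighs less than $2R/\theta$.

Consider the components of $(U,Z')$ that meet~$Y$. Such a component that lies
within $B(c,2R)$ is a component of $Z$, so there are at most $2k+1$ of this kind.
Any other one contains a path from $Y\subseteq B(c,R)$ to a vertex outside
$B(c,2R)$ and thus weighs more than~$R$. There are fewer than $2/\theta$ of this
kind. Joining each of these components to $c$ by an edge of length at most $R$
gives a connected graph that contains $Y$ and has length at most
$(4/\theta+2k+1)R$. Double it and shortcut.

(iii) Let $Y\subseteq N\cup(V_1\setminus U)$ have diameter $R$ with respect
to~$d_1$. By Lemma~\ref{lem:common}(i) and (iii), $Y$ splits into at most $k$
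single vertices and at most $2k+1$ subsets of $N$ of $d$-diameter at most $2R$. By
(ii), each of these subsets has a tour of length at most $2qR$. A closed walk of
$d_1$-length at most $(3k+1)R$ through one vertex of each piece links all pieces.
\end{proof}

\subsection{Reducing the boundary cost}\label{sec:moats}

The sets $A_c$ have small total diameter, but a tour may enter one of them very
often along short edges. We therefore merge them further. Since we do not know
$T_1$, we produce a short list of partitions. For a union $C$ of sets $A_c$, let
$\sigma(C):=\sum_{c\in N\cap C}4r(c)$.

\begin{rrule}\label{rule:moats}
Let $\Gamma>1$. Start with the clusters $A_c$ and with $y_u:=0$ for all $u\in U$.
Let the time $\tau$ run from $0$ to $(\Gamma-1)/2$, and increase each $y_u$ at
speed $\sigma(C)$, where $C$ is the current cluster of~$u$. Whenever two vertices
$u,v$ in different clusters satisfy $y_u+y_v\ge d(u,v)$, merge their clusters.
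Output all partitions that occur.
\end{rrule}

\noindent
There are fewer than $|U|$ merges. Each merging time solves a linear equation.
After scaling all distances and speeds to integers, each merge multiplies the
common denominator of the $y_u$ by at most a sum of two speeds. Hence, the rule
runs in polynomial time.

\begin{lemma}\label{lem:moats}
Reduction Rule~\ref{rule:moats} outputs at most $|U|$ partitions of $U$. They have
the following properties, where $C(u)$ denotes the cluster of~$u$.
\begin{compactenum}[(i)]
\item Each of their clusters contains a vertex of $N$ and has diameter at most
$8\Gamma\theta\OPT_1$.
\item For every multiset $F$ of edges of $H$, one of the partitions satisfies
\begin{equation}\label{eq:cross}
\sum_{\{u,v\}\in F:\;C(u)\ne C(v)}\bigl(\diam(C(u))+\diam(C(v))\bigr)
\le\frac{2\omega(F)}{\ln\Gamma}.
\end{equation}
\end{compactenum}
\end{lemma}

\begin{proof}
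We first show that, at any time $\tau$, every cluster $C$ satisfies
\begin{equation}\label{eq:inv}
d(a,b)+y_a+y_b\le(1+2\tau)\sigma(C)\qquad\text{for all }a,b\in C.
\end{equation}
Initially, this is Lemma~\ref{lem:net}(i). Between merges, both sides grow at
speed $2\sigma(C)$. Suppose that $C\ni u$ and $C'\ni v$ are merged because
$d(u,v)\le y_u+y_v$. For $a\in C$ and $b\in C'$, we get
\[
d(a,b)+y_a+y_b\le\bigl(d(a,u)+y_a+y_u\bigr)+\bigl(d(v,b)+y_v+y_b\bigr)
\le(1+2\tau)\bigl(\sigma(C)+\sigma(C')\bigr).
\]
Since $\sigma$ is additive, \eqref{eq:inv} is preserved.

(i) Each cluster is a union of sets $A_c$. The diameter bound follows from
\eqref{eq:inv}, $1+2\tau\le\Gamma$, and $\sigma(U)\le8\theta\OPT_1$.

(ii) Let $\Phi(\tau)$ be the left-hand side of \eqref{eq:cross} at time~$\tau$. By
\eqref{eq:inv}, an edge $\{u,v\}$ between different clusters contributes at most
$\sigma(C(u))+\sigma(C(v))$ to $\Phi(\tau)/(1+2\tau)$. This is the speed at which
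$y_u+y_v$ grows. The edge stops contributing at the latest when $y_u+y_v$ reaches
$d(u,v)$, which is at most its weight. Therefore,
\[
\int_0^{(\Gamma-1)/2}\frac{\Phi(\tau)}{1+2\tau}\,\mathrm d\tau\le\omega(F),
\qquad\text{whereas}\qquad
\int_0^{(\Gamma-1)/2}\frac{\mathrm d\tau}{1+2\tau}=\frac{\ln\Gamma}2 .
\]
Thus, $\Phi(\tau)\le2\omega(F)/\ln\Gamma$ for some~$\tau$.
\end{proof}

\subsection{Solving sparse instances}\label{sec:sparse}

Sparse metrics have bounded doubling dimension, so the scheme of \cite{BGK16}
applies to them. To obtain a deterministic algorithm with the claimed running
time, we give a direct proof. In this subsection, all balls and diameters refer to
the metric~$d'$.

\begin{proposition}\label{prop:sparse}
Let $q\ge2$ and $\eta\in(0,1/2]$. For a $q$-sparse finite metric space $(X,d')$
with finite distances, a tour of length at most $(1+\eta)\tsp_{d'}(X)$ can be
found in $2^{q^{O(\log(1/\eta))}}\cdot\poly(|I|)$ time.
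\end{proposition}

\noindent
Assume $|X|\ge2$. If a set $Y$ of at least two points in a ball of radius $2R$ has
pairwise distances more than $\gamma$, then $|Y|\gamma<\tsp_{d'}(Y)\le4qR$. Taking
$Y$ inclusion-maximal shows that each ball of radius $2R$ is covered by $4q$ balls
of radius $R$, and by $8q$ balls of radius $R/2$. In particular, the doubling
dimension is at most $\log_2(4q)$.

Apply Proposition~\ref{prop:spanner} with $\eta/2$ to obtain a graph $S$, and let
\[
\lambda:=\frac{\omega(S)}{\mst_{d'}(X)}\le q^{O(\log(1/\eta))}
\qquad\text{and}\qquad
\kappa:=\frac{\eta}{8q\lambda}.
\]
Let the \emph{mass} $\nu(v)$ of $v\in X$ be the total weight of the edges of $S$
at $v$, and extend $\nu$ additively to sets.

\begin{rrule}\label{rule:contract}
Start with the partition of $X$ into singletons. Suppose that, for some $z\in X$
and some distance $R$ from $z$, the ball $B(z,R)$ meets at least three parts, and
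that these parts, apart from two of largest mass, have total mass at least
$2R/\kappa$. Then merge all parts that meet the ball. Repeat this as long as
possible. Finally, obtain a graph $S'$ from $S$ by identifying the vertices in
each part.
\end{rrule}

\begin{lemma}\label{lem:contract}
Reduction Rule~\ref{rule:contract} runs in polynomial time, and its result has the
following properties.
\begin{compactenum}[(i)]
\item Each part $P$ satisfies $\diam(P)\le\kappa\nu(P)$.
\item For all $z\in X$ and $R>0$, there are a radius $\rho\in[R,2R)$ and a set
$\Sigma$ of at most $6+4/\kappa$ parts such that each component of $S'-\Sigma$
lies entirely inside or entirely outside $B(z,\rho)$.
\item The treewidth of $S'$ is at most $24q(6+4/\kappa)$.
\end{compactenum}
\end{lemma}

\begin{proof}
There are fewer than $|X|$ merges, and each is found among $|X|^2$ balls.

(i) This holds for singletons. In a merge, two points from parts $P\ne P'$ have
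distance at most $\kappa\nu(P)+2R+\kappa\nu(P')$. The two largest masses pay for
the first and last term, and the other masses pay for $2R$.

(ii) Among the parts that meet $B(z,2R)$, call two of largest mass \emph{heavy}
(all of them, if there are at most two), and call the others \emph{light}. Since
the rule no longer applies, the light parts have total mass less than $4R/\kappa$.
By (i), their diameters sum to less than $4R$.

Choose $\rho\in[R,2R)$ uniformly at random. A part $P$ has points both inside and
outside $B(z,\rho)$ with probability at most $\diam(P)/R$. An edge $e$ of $S$ has
exactly one end in this ball with probability at most $\omega(e)/R$. Let $\Sigma$
consist of the heavy parts, the light parts with points on both sides, and the
light parts that contain the inside end of an edge leaving the ball. Its expected
size is at most $2+4+4/\kappa$, so some $\rho$ attains this bound. Every part with
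points on both sides is in $\Sigma$, and so is the part containing the inside end
of any edge that leaves the ball. This proves~(ii).

(iii) We verify the condition of Proposition~\ref{prop:tw}(i) for
$p=8q(6+4/\kappa)$. Let $W$ be a set of $m$ parts, and mark one point in each. If
$m\le16q$, then delete~$W$. Otherwise, let $W':=W$ and repeat the following round
while $|W'|>m/2$.

Choose a ball $B(z,R)$ of minimum radius that contains more than $m/(16q)$ marked
points of~$W'$. Since $m>16q$, we have $R>0$. The ball $B(z,2R)$ is covered by
$8q$ balls of radius $R/2$, so it contains at most $m/2$ marked points of~$W'$.
Take $\rho$ and $\Sigma$ from (ii), delete $\Sigma$ from the graph, and remove
from $W'$ all parts that are in $\Sigma$ or lie inside $B(z,\rho)$.

Each round removes more than $m/(16q)$ parts from $W'$, so there are at most $8q$
rounds, and at most $p$ parts are deleted from the graph. Consider a component of
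what remains. Suppose that it lies inside $B(z,\rho)$ in some round, and take the
first such round. All of its parts from $W$ were in $W'$ at the start of that
round, so there are at most $m/2$ of them. If there is no such round, then all of
its parts from $W$ are in the final set $W'$, which has size at most $m/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
By Lemma~\ref{lem:contract}(iii), the treewidth of $S'$ is
$q^{O(\log(1/\eta))}$. Compute an optimal tour of $S'$ using
Proposition~\ref{prop:tw}(ii). Any tour of $S$ yields one of $S'$, so its weight
is at most $(1+\eta/2)\tsp_{d'}(X)$.

View the edges of this tour as edges on~$X$. They connect all parts, and each part
contains an even number of vertices of odd degree. By
Observation~\ref{obs:parity}, we obtain a tour of $X$ by adding each edge of a
minimum spanning tree of each part once or twice. By sparsity and
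Lemma~\ref{lem:contract}(i), this adds at most
\[
2q\sum_P\diam(P)\le2q\kappa\cdot2\omega(S)=\frac\eta2\mst_{d'}(X)
\le\frac\eta2\tsp_{d'}(X).\qedhere
\]
\end{proof}

\subsection{The scheme (proof of Theorem~\ref{thm:main})}\label{sec:proof}

\subsubsection{Algorithm}

Set
\begin{equation}\label{eq:par}
\eta:=\frac\eps5,\qquad\Gamma:=2^{\lceil12/\eta\rceil},\qquad
\theta:=\frac{\eta}{160k\Gamma}.
\end{equation}
Compute $Z$ and apply Reduction Rules~\ref{rule:net} and~\ref{rule:moats}. For
each of the resulting partitions, do the following.
\begin{compactenum}
\item Choose a vertex of $N$ in each cluster as its representative.
\item Extract tours $Q_C$ of the clusters from $T_0$ using
Lemma~\ref{lem:split}(ii).
\item Compute a $(1+\eta)$-approximate tour of $(X_1,d_1)$ using
Proposition~\ref{prop:sparse}.
\item Combine these tours into a tour of $G_1$ using Lemma~\ref{lem:split}(i).
\end{compactenum}
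Also compute a $2$-approximate tour of $G_1$ by doubling a minimum spanning tree.
Return the lightest of all these tours.

\subsubsection{Running time analysis}

Subsets of $q_1$-sparse spaces are $q_1$-sparse. Thus, by
Lemma~\ref{lem:net}(iii), step~3 works on a $q_1$-sparse metric with
$q_1=O(k/\theta)=(k2^{1/\eps})^{O(1)}$. It is executed at most $|U|$ times, and
all other steps take polynomial time. The claimed running time follows from
Proposition~\ref{prop:sparse}.

\subsubsection{Approximation factor analysis}

If $\xi>\OPT_1$, then the doubled spanning tree already meets the guarantee.
Hence, assume $\xi\le\OPT_1$.

Call an edge \emph{exceptional} if it is one of the at most $8k$ edges removed
from $T_0$ in Lemma~\ref{lem:few} or one of the at most $2k$ edges of $T_1$
outside~$H$. Let $F$ be the multiset of all other edges of $T_0$ and~$T_1$. Then
$F$ lies in $H$, and $\omega(F)\le3\OPT_1+\xi\le4\OPT_1$. Consider the partition
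$\C$ that Lemma~\ref{lem:moats}(ii) provides for~$F$.

An edge of $F$ is outer only if it joins different clusters. Since
$\ln\Gamma\ge8/\eta$, the edges of $F$ contribute at most $\eta\OPT_1$ to
$\beta(T_0)+\beta(T_1)$. By Lemma~\ref{lem:moats}(i), the exceptional edges
contribute at most $10k\cdot2\cdot8\Gamma\theta\OPT_1=\eta\OPT_1$. Thus,
\begin{equation}\label{eq:beta}
\beta(T_0)+\beta(T_1)\le2\eta\OPT_1.
\end{equation}

We now show that the cluster tours extracted from the old tour are nearly optimal.
Applying \eqref{eq:lower} to $T_0$ and then \eqref{eq:upper} with $i=0$ gives
\begin{align}
\sum_{C\in\C}d(Q_C)&\le\OPT_0+\xi+2\beta(T_0)-\tsp_{d_0}(X_0)\notag\\
&\le\sum_{C\in\C}\tsp_d(C)+\xi+2\beta(T_0).\label{eq:old}
\end{align}
On the other hand, applying \eqref{eq:lower} to $T_1$ gives
\begin{equation}\label{eq:new}
\tsp_{d_1}(X_1)+\sum_{C\in\C}\tsp_d(C)\le\OPT_1+2\beta(T_1).
\end{equation}
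Since $\tsp_{d_1}(X_1)\le\OPT_1$, the tour computed for $\C$ has weight at most
\begin{align*}
(1+\eta)\tsp_{d_1}(X_1)+\sum_{C\in\C}d(Q_C)
&\le\eta\OPT_1+\tsp_{d_1}(X_1)+\sum_{C\in\C}\tsp_d(C)+\xi+2\beta(T_0)
&&\text{by \eqref{eq:old}}\\
&\le(1+\eta)\OPT_1+\xi+2\beta(T_0)+2\beta(T_1)&&\text{by \eqref{eq:new}}\\
&\le(1+5\eta)\OPT_1+\xi&&\text{by \eqref{eq:beta}.}
\end{align*}
As $5\eta=\eps$, this proves Theorem~\ref{thm:main}.\qed

\subsection{From tours to paths (proof of Corollary~\ref{cor:path})}\label{sec:path}

We may assume $\eps\le1$. Let $G_0$ be the given metric graph, let $\ell$ be the
distance between $s$ and $t$, and let $L\ge\ell$ be the optimum of Path TSP.
Obtain $G_1$ by joining $s$ and $t$ by a new path with four edges of
weight~$\ell$. The two graphs are $4$-close according to case (E), with $H=G_0$.
Moreover, $\OPT_1\le L+4\ell\le5L$.

Any tour $T$ of $G_1$ yields a Path TSP solution of weight at most
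$\omega(T)-4\ell$. To see this, delete the new edges from~$T$. Every vertex of
$G_0$ remains connected to $s$ or~$t$. In the odd case of
Observation~\ref{obs:path}, $s$ and $t$ are now the only vertices of odd degree
and therefore lie in one component. In the even case, we have saved at least
$6\ell$ and add the edge $\{s,t\}$. In both cases, the result can be traversed by
a walk from $s$ to~$t$.

(i) Apply Theorem~\ref{thm:main} with $\eps/5$. The resulting walk has weight at
most $(1+\eps/5)\OPT_1-4\ell\le(1+\eps)L$.

(ii) We may assume $\alpha\le2$. Run the algorithm of Section~\ref{sec:proof} with
$\eta:=\eps/45$ and with $\Gamma$ and $\theta$ as in \eqref{eq:par}, but obtain
the tours $Q_C$ in step~2 from the $\alpha$-approximation algorithm. The clusters
of all partitions form a laminar family, so at most $2n$ calls are needed.

The argument for \eqref{eq:beta}, applied to $T_1$ alone, gives a partition with
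$\beta(T_1)\le2\eta\OPT_1$. The set $X_1$ contains the three new vertices and a
representative, so $\tsp_{d_1}(X_1)\ge4\ell$ by Observation~\ref{obs:path}. Thus,
\eqref{eq:new} implies $\sum_C\tsp_d(C)\le L+2\beta(T_1)$. Using \eqref{eq:new}
once more, the computed tour has weight at most
\[
(1+\eta)\OPT_1+2\beta(T_1)+(\alpha-1)\bigl(L+2\beta(T_1)\bigr)
\le4\ell+\alpha L+9\eta\OPT_1\le4\ell+(\alpha+\eps)L .
\]
It yields a walk of weight at most $(\alpha+\eps)L$.\qed

\section{Conclusion}

We showed that reoptimizing the metric TSP has an efficient PTAS for any fixed
number of modifications, whether they concern cities, distances, or edges of an
underlying network. The reason is that, up to a small error, an optimal tour
consists of a tour of a sparse set of cities and of tours of clusters that do not
depend on it.

Our result is theoretical: the running time is doubly exponential in $1/\eps$, and
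we have not implemented the algorithm. It would be interesting to know whether
$2^{O(k)}\cdot\poly(|I|)$ time suffices for each fixed~$\eps$. Both
Reduction Rules~\ref{rule:net} and~\ref{rule:moats} rely on symmetric distances,
so we also leave open how well the asymmetric TSP can be reoptimized.

\end{document}
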